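\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qedd}{\hfill$\square$\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact critical law at the Mott-insulator to Bose-glass transition of the strongly coupled disordered Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the density of the disordered Bose-Hubbard model leaves its integer value $m$ at the edge of a Mott lobe. The result is rigorous. It holds in every dimension $D$, with unrestricted occupation numbers, for any disorder bound $\Delta<U/2$ and hopping up to a fixed multiple of $U-2\Delta$. At a distance $\delta$ in chemical potential from the lobe, $\ln(\rho-m)\sim-V_D(\lambda_Da/\delta)^{D/2}I(\delta)$. Here $V_D$ and $\lambda_D$ are the volume and lowest Dirichlet eigenvalue of the unit ball, $1/(2a)$ is the exact quasiparticle mass of the clean insulator, and $e^{-I(\delta)}$ is the probability that a site energy lies within $\delta$ of its minimum. The same expression governs the coarse-grained compressibility and the distance between rare regions. In this regime the transition is therefore of infinite order, and an essential singularity with a known constant replaces the exponents $\nu=1/D$ and $\gamma=4/D-1$ of the replica renormalization group.
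\end{abstract}

\maketitle

\section{Introduction}

A Mott insulator (MI) in a bounded random potential accepts no additional bosons until the chemical potential reaches a threshold. Past the threshold, bosons enter rare favorable regions and form a compressible Bose glass (BG). In this paper we derive the law by which the density rises at this threshold, including its constant, directly from the microscopic Hamiltonian.

Two descriptions of the transition have been put forward. Fisher \emph{et al.} \cite{Fisher} proposed that disorder moves each edge of the clean lobe inward by the disorder bound. Their rare-region argument was developed in Refs.~\cite{FM,WM,Weichman} and connected with the theorem of inclusions in Refs.~\cite{Pollet,Gurarie}. The closest precursor of our result is the droplet model of Weichman and Mukhopadhyay \cite{WM,Weichman}. It estimates the energy of a boson in a rare region as that of a particle in a box and predicts an exponentially small density, with undetermined constants. Related estimates exist for doped magnets \cite{Roscilde} and for the interpretation of simulations \cite{Wang}. Kr\"uger, Hong and Phillips \cite{KHP} instead found power laws in a one-loop replica analysis, which was continued in Ref.~\cite{Hegg}. At incommensurate filling they obtained $\gamma=4/D-1$ for the compressibility and $\nu=1/D$ for the distance between rare regions; see also Ref.~\cite{Pazmandi}. Neither description is controlled. The closest rigorous work we know of locates the clean lobe edge to first order in the hopping, for at most two bosons per site \cite{FFU}. Sharp rare-region asymptotics are known for a \emph{single} particle in a random potential \cite{Lifshitz,DV,Antal,BK}.

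We study
\begin{equation}
\hat H=-t\sum_{\langle i,j\rangle}(\hat b_i^\dagger\hat b_j+\mathrm{h.c.})+\sum_i(\epsilon_i-\mu)\hat n_i+\frac U2\sum_i\hat n_i(\hat n_i-1)
\label{model}
\end{equation}
at zero temperature on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^D$. The $\epsilon_i$ are independent and identically distributed, and the extreme points of their support are $\pm\Delta$.

Single-particle theory does not apply to Eq.~(\ref{model}) as it stands. An added boson is dressed by virtual particle-hole pairs, which feel the disorder, so its energy is not evidently monotone in the $\epsilon_i$. Moreover, an infinite sample contains infinitely many added bosons, which interact. Their total effect is smaller than any power of the distance to the threshold, so an effective Hamiltonian truncated at finite order in $t/U$ cannot determine it.

Our main results are (i) the asymptotic form of the logarithm of the excess density, in which the interaction enters only through the position and curvature of the clean quasiparticle band, and (ii) the corresponding form of the distance between rare regions. They apply away from the tip of the lobe.

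Section~\ref{sec.law} explains the law and states it as a theorem. Section~\ref{sec.eff} constructs an exact effective Hamiltonian for one added boson. Section~\ref{sec.drop} identifies the regions that bind a boson. In Sec.~\ref{sec.res} we complete the proof and work out its consequences, and Sec.~\ref{sec.final} discusses its scope.

\section{Rare Regions and the Critical Law}
\label{sec.law}

Fix a filling $m\ge1$. In the clean model, one boson added to the MI with momentum $k$ has energy
\begin{equation}
\omega(k)=\mu_++a|k|^2+O(|k|^4).
\label{band}
\end{equation}
This band is constructed in Sec.~\ref{sec.clean}. Put $\mu_c=\mu_+-\Delta$ and $\delta=\mu-\mu_c$, and define
\begin{equation}
I(\delta)=-\ln\Pr(\epsilon\le-\Delta+\delta).
\end{equation}
We assume that $I$ varies slowly: $I(x\delta)/I(\delta)\to1$ as $\delta\to0^+$ for every $x>0$. This covers any distribution with an atom at $-\Delta$, such as that of Ref.~\cite{KHP}. It also covers any distribution with a power-law edge, such as the box distribution.

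The following heuristic identifies the answer. A ball of radius $R$ on which $\epsilon_i\simeq-\Delta$ binds a boson once $a\lambda_D/R^2<\delta$, where $\lambda_D$ is the lowest Dirichlet eigenvalue of the unit ball. The smallest such ball has probability about $e^{-\Phi}$, where
\begin{equation}
R=\left(\frac{\lambda_Da}{\delta}\right)^{1/2},\qquad \Phi(\delta)=V_DR^DI(\delta),
\label{Phi}
\end{equation}
and $V_D$ is the volume of the unit ball. We prove that no other configuration, and no many-body effect, changes this rate. Let $\rho$ be the density in the limit $L\to\infty$. If it jumps at some $\mu$, either one-sided value may be used.

\begin{theorem}
For all $D\ge1$ and $m\ge1$ there is $c(D,m)>0$ such that the following holds for $0<\Delta<U/2$ and $0<t\le c\,(U-2\Delta)$.
\begin{enumerate}
\item[(a)] $\rho=m$ for $(m-\frac12)U\le\mu<\mu_c$.
\item[(b)] As $\delta\to0^+$,
\begin{equation}
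\ln(\rho-m)=-[1+o(1)]\,V_D\left(\frac{\lambda_Da}{\delta}\right)^{D/2}I(\delta).
\label{main}
\end{equation}
The error is uniform for $t$ in compact subsets of $(0,c(U-2\Delta)]$.
\item[(c)] Let $\delta\to0^+$ and $L\to\infty$ with $\ln L/\Phi(\delta)\to x>0$. If $x<1/D$, the ground state has exactly $mL^D$ bosons with probability tending to one. If $x>1/D$, it has more, with probability tending to one.
\end{enumerate}
The same holds at the lower edge $\mu_-+\Delta$, with $m-\rho$, the hole band, and the upper edge of the distribution.
\end{theorem}

Part (a) is a by-product and confirms the boundary of Ref.~\cite{Fisher} in this range. Parts (b) and (c) are the critical law.

\section{Effective One-Particle Theory}
\label{sec.eff}

Set $z=\mu-(m-\frac12)U$, $g=U/2-\Delta$, and $\sigma_i=n_i-m$. We call $q=\sum_i\sigma_i$ the charge and write $|\sigma|=\sum_i|\sigma_i|$. Apart from the constant $\sum_i[Um(m-1)/2+(\epsilon_i-\mu)m]$, Eq.~(\ref{model}) equals
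\begin{equation}
H(z)=H_0+T-zq,\qquad H_0=\sum_i\Big(\frac U2\sigma_i^2+\epsilon_i\sigma_i\Big),
\end{equation}
where $T$ is the hopping term. The eigenvalues $e_\sigma$ of $H_0$ satisfy $e_\sigma\ge g|\sigma|$. Let $E_q$ be the lowest energy of $H(0)$ at charge $q$, and let $E(z)=\min_q(E_q-zq)$. Lattice distances are graph distances. In this section and in Sec.~\ref{sec.form}, constants $C$ depend only on $D$ and $m$.

\subsection{Two General Bounds}

\begin{lemma}\label{lem.mom}
For $|z|\le U$ and bond strengths between $0$ and $U$, every ground state of $H(z)$ has $\langle\hat n_i^2\rangle\le C$ for all $i$. Hence changing the potential changes $E(z)$ by at most $C\sum_i|\epsilon_i-\epsilon_i'|$.
\end{lemma}

\pf In a ground state,
\[
0\le\langle\hat b_i^\dagger[\hat H,\hat b_i]\rangle=-U\langle\hat n_i(\hat n_i-1)\rangle+(\mu-\epsilon_i)\langle\hat n_i\rangle+\sum_jt_{ij}\langle\hat b_i^\dagger\hat b_j\rangle .
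\]
Choose $i$ to maximize $\langle\hat n_i^2\rangle$. The Schwarz inequality gives $U\langle\hat n_i^2\rangle\le CU\langle\hat n_i^2\rangle^{1/2}$. The second claim follows from the variational principle. \qedd

Likewise, cutting a bond changes $E(z)$ by at most $Ct$. Subdividing into cubes shows that the disorder average of $E(z)/L^D$ converges. The bounded-difference inequality then gives almost sure convergence. We therefore have a nonrandom convex function $P$ with
\begin{equation}
P(z)=\lim_{L\to\infty}P_L(z),\qquad P_L(z)=\frac{E(0)-E(z)}{L^D},\qquad\rho-m=P'(z).
\label{P}
\end{equation}

The next lemma reduces the stability of the MI to the sectors $q=\pm1$. Its proof adapts the overlap argument of Lieb and Mattis \cite{LM}. It uses duplicated variables in the manner of Ginibre \cite{Ginibre}, and a pair basis like that used for spin-1 bosons in Ref.~\cite{KT}.

\begin{lemma}\label{lem.conv}
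For $t,U>0$ and any potential, $E_{q+1}+E_{q-1}\ge2E_q$.
\end{lemma}

\pf Let $N=mL^D+q$. Take two copies of the system with $2N$ bosons in total. On each site write $\hat b^{(1)}=(\hat c+i\hat d)/\sqrt2$ and $\hat b^{(2)}=(\hat c-i\hat d)/\sqrt2$. The one-body terms keep their form. With $\hat n=\hat c^\dagger\hat c+\hat d^\dagger\hat d$, the interaction becomes
\[
\frac U2\hat n(\hat n-1)-\frac U4(\hat c^{\dagger2}+\hat d^{\dagger2})(\hat c^2+\hat d^2).
\]
All off-diagonal elements are thus nonpositive in the $(c,d)$ occupation basis. They connect all configurations with an even number of $d$ bosons, and these span the states symmetric under exchange of the copies. By the Perron-Frobenius theorem, the lowest symmetric state has strictly positive coefficients.

This state overlaps the nonnegative vector $(\hat c_i^{\dagger2}+\hat d_i^{\dagger2})^N|\mathrm{vac}\rangle$, which has $N$ bosons in each copy. Its energy is therefore at least $2E_q$. On the other hand, the symmetrized product of the ground states of charges $q\pm1$ has energy $E_{q+1}+E_{q-1}$. \qedd

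\subsection{Expansion Around the Atomic Limit}

We use an exponential ansatz of Kirkwood-Thomas type \cite{KirkT,DK}, in the form employed in Refs.~\cite{Yarotsky,BDL}. We give the estimates because the hopping is unbounded and we need the dependence on the potential.

Let $X_\sigma$ be the product of $|m+\sigma_i\rangle\langle m|$ over the sites with $\sigma_i\ne0$. Write $X_j$ and $|j\rangle$ for the case of one extra boson at $j$, and $|0\rangle$ for $\sigma\equiv0$. For a vector $v=\sum v_\sigma|\sigma\rangle$ put $X[v]=\sum v_\sigma X_\sigma$. The $X_\sigma$ commute, their product vanishes if their supports overlap, and $[H_0,X_\sigma]=e_\sigma X_\sigma$. The norm of $X[v]$ is at most $\|v\|_1=\sum|v_\sigma|$, both on the Hilbert space and on $\ell^1$.

Let $S=X[s]$, with $s$ of charge zero and $s_0=0$. Then $\Omega=e^S|0\rangle$ is an eigenvector of $H(0)$ if
\begin{equation}
s_\sigma=-e_\sigma^{-1}\langle\sigma|e^{-S}Te^S|0\rangle\qquad(\sigma\ne0).
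\label{cc}
\end{equation}
To obtain Cauchy estimates, we allow an independent complex hopping $t_\beta$ on each bond $\beta$, with $|t_\beta|\le t_0=c_0g$. We also allow complex $\epsilon_i$ within $g/4$ of $[-\Delta,\Delta]$. Then $\mathrm{Re}\,e_\sigma\ge3g|\sigma|/4$.

For $\beta=\langle i,j\rangle$ put $T_\beta=\hat b_i^\dagger\hat b_j+\mathrm{h.c.}$ and $|\sigma|_\beta=|\sigma_i|+|\sigma_j|$. Only the terms of $S$ that touch $\beta$ contribute to $e^{-S}T_\beta e^S$, and at most two do so on each side of $T_\beta$. Consider a resulting monomial with factors $X_{\sigma^1},X_{\sigma^2},\dots$, applied to $|0\rangle$. It is supported on $\beta$ and the supports of the $\sigma^l$, and it has $|\sigma|\le2+\sum_l|\sigma^l|$. Since $T_\beta$ multiplies the $\ell^1$ norm of a basis vector by at most $n_i+n_j+1$, the monomial has $\ell^1$ norm at most $C\prod_l|\sigma^l|_\beta$.

Define $\|s\|=\max_i\sum_{\sigma:\sigma_i\ne0}|\sigma||s_\sigma|$. Then
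\begin{equation}
\sum_\sigma|\sigma|_\beta|s_\sigma|\le2\|s\|,\qquad\sum_\beta|\sigma|_\beta=2D|\sigma| .
\label{sums}
\end{equation}
A given site in the support of a monomial lies either in $\beta$, which leaves $2D$ choices of $\beta$, or in some $\sigma^l$. In the latter case we sum over $\beta$ with the second relation in (\ref{sums}). All other factors are summed with the first. The denominator $e_\sigma$ cancels the weight $|\sigma|$ in the norm. On the ball $\|s\|\le1$, the right side of Eq.~(\ref{cc}) therefore has norm and Lipschitz constant at most $Ct_0/g$. For small $c_0$ there is a unique solution in this ball, analytic in all parameters.

Let $E_\Omega$ be the energy of $\Omega$. Commuting $H(0)$ through $X[v]$ gives
\begin{equation}
[H(0)-E_\Omega]X[v]\Omega=X[\cH v]\Omega,\qquad\cH=H_0+F,\qquad Fv=e^{-S}[T,X[v]]e^S|0\rangle .
\label{sim}
\end{equation}
The same counting yields $\|F|\sigma\rangle\|_1\le Ct_0|\sigma|$. The map $v\mapsto X[v]\Omega=e^Sv$ is invertible, so $H(0)-E_\Omega$ is similar to $\cH$ in each charge sector.

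Let $\Pi$ project on $|\sigma|\ge2$. For $q=0$ take $\mathrm{Re}\,z\le g$. For $q=1$, where $\Pi$ forces $|\sigma|\ge3$, take $\mathrm{Re}\,z\le2g$. In both cases $|e_\sigma-z|\ge g|\sigma|/12$ on the range of $\Pi$. For small $c_0$ a Neumann series gives
\begin{equation}
G(z)=[\Pi(\cH-z)\Pi]^{-1}\Pi,\qquad\|G\|_1\le C/g,\qquad\|FG\|_1\le1 .
\label{G}
\end{equation}
Since $\cH|0\rangle=0$, it follows that for real parameters $\Omega$ is the unique ground state of charge zero, so $E_\Omega=E_0$.

From now on $\langle\cdot\rangle$ is the normalized expectation in $\Omega$. The left null vector of $\cH$ is $\langle0|[1-FG(0)]$. Hence, for $O$ conserving the charge,
\begin{equation}
\langle O\rangle=\langle0|[1-FG(0)]\,e^{-S}Oe^S|0\rangle .
\label{exp}
\end{equation}
The right side is analytic in the parameters. If $O$ acts on $n$ sites and has $\ell^1$ operator norm at most one, it is bounded by $e^{2n}$.

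\subsection{Effective Hamiltonian}

In the sector $q=1$ we define dressed vectors, an effective Hamiltonian, and an overlap matrix:
\begin{equation}
v_j=|j\rangle-G(z)F|j\rangle,\qquad h_{ij}(z)=\langle i|\cH v_j,\qquad\Gamma_{ji}=\langle X[v_j]^\dagger X_i\rangle .
\end{equation}
Then $\Pi(\cH-z)v_j=0$, so
\begin{equation}
[H(z)-E_0]X[v_j]\Omega=\sum_i(h-z)_{ij}X_i\Omega .
\label{fesh}
\end{equation}
A real $z\le3g/2$ is an excitation energy of charge one if and only if it is an eigenvalue of $h(z)$. The matrix $h$ is real but need not be symmetric.

Put $\eta_i=\epsilon_i+\Delta\ge0$ and $\bar\eta_i=\min(\eta_i,g)$. A superscript $0$ refers to $\eta\equiv0$, and a superscript $(n)$ to the term of order $t^n$.

\begin{lemma}\label{lem.loc}
After decreasing $c_0$, put $\theta=t/t_0$. For real $z\le3g/2$,
\[
h=g+\eta-(m+1)t\mathcal A+\sum_{n\ge2}h^{(n)},\qquad\Gamma=1+\sum_{n\ge1}\Gamma^{(n)},
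\]
where $\mathcal A$ is the adjacency matrix. The quantities $v_j^{(n)}$, $h^{(n)}_{ij}$ and $\Gamma^{(n)}_{ji}$ are supported within distance $n$ of $j$ and depend only on the potential there. They are independent of $L$ for $L>2n+1$. The vector $v_j^{(n)}$ has $|\sigma|\le2n+1$, and
\begin{gather}
|h^{(n)}_{ij}|\le Ct\theta^{n-1},\qquad|\partial_zh^{(n)}_{ij}|+|\Gamma_{ji}^{(n)}|+\|v_j^{(n)}\|_1\le C\theta^n,\label{b1}\\
|h_{ij}^{(n)}-h_{ij}^{0(n)}|+g|\Gamma_{ji}^{(n)}-\Gamma_{ji}^{0(n)}|\le C\theta^n\max_{|l-j|\le n}\bar\eta_l .\label{b2}
\end{gather}
\end{lemma}

\pf The terms of lowest order follow by inspection. The bound on $|\sigma|$ follows by induction, since each hop raises $|\sigma|$ by at most two.

By (\ref{G}), $\|v_j\|_1\le C$ and $\|(h-H_0)|j\rangle\|_1\le Ct_0$ throughout the complex domain. We continue $\Gamma$ analytically by using the transpose in place of the adjoint. The term $v_j^{(n)}$ contributes operators on at most $2n+2$ sites to Eq.~(\ref{exp}). Hence $\Gamma$ is analytic and bounded once $t_0$ is reduced by a factor $e^5$. Cauchy estimates in $t$, $z$ and $\epsilon$ give (\ref{b1}), and (\ref{b2}) with $\eta$ in place of $\bar\eta$. If some $\eta_l>g$, then (\ref{b2}) follows directly from (\ref{b1}).

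For locality, consider one monomial in the $t_\beta$ and set all other hoppings to zero. The system splits into connected components, and $\Omega$ is a product of neutral states on them. The operator $F$ preserves the vectors supported in the component of $j$. Thus $v_j$, $h_{ij}$ and $\Gamma_{ji}$ depend only on that component. They vanish for $i$ outside it, in the case of $\Gamma$ by charge conservation. A monomial of degree $n$ can therefore contribute only if its bonds form a connected set attached to $j$. \qedd

We choose $c(D,m)$ so that $\theta$ is small. The lemma also defines $h$ and $\Gamma$ on $\mathbb Z^D$. For large $L$, the orders $n\ge L/2-1$ contribute at most $Cte^{-L}$ to $h$ in operator norm.

\subsection{The Clean Band}
\label{sec.clean}

The operator $h^0(z)$ is a convolution with cubic symmetry. Its symbol is real and analytic:
\[
\hat h(z,k)=g-2(m+1)t\sum_l\cos k_l+O(t\theta),\qquad|\partial_z\hat h|\le C\theta^2 .
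\]
The error bound also holds for low derivatives in $k$. The equation $z=\hat h(z,k)$ has a unique solution, which is analytic in $k$ and $t$. By Eq.~(\ref{fesh}) it is the $L\to\infty$ energy of one added boson at uniform potential $-\Delta$, namely $\omega(k)-\Delta-(m-\frac12)U$.

This establishes Eq.~(\ref{band}), with $a=(m+1)t[1+O(\theta)]$. Let $z_c=g+O(t)$ be the solution at $k=0$, which corresponds to $\mu_c$. Put $w=1-\partial_z\hat h(z_c,0)=1+O(\theta^2)$. Then
\begin{equation}
\hat h(z,k)-z=w\,[a|k|^2-(z-z_c)]+O\big(|k|^4+|z-z_c|^2\big).
\label{symbol}
\end{equation}
For $q=-1$ everything is the same, with $\eta_i=\Delta-\epsilon_i$ and with $mt$ in place of $(m+1)t$.

\section{Droplet Analysis}
\label{sec.drop}

\subsection{Lower Bound on the Addition Energy}
\label{sec.form}

Let $\psi$ be a real function on $\Lambda$, extended periodically. For $W=h-h^0-\eta$, Eq.~(\ref{b2}) gives
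\[
|\langle\psi,W\psi\rangle|\le C\sum_{n\ge2}\theta^n\sum_l\bar\eta_l\Big(\sum_{|d|\le2n}|\psi_{l+d}|\Big)^2\le C\theta^2\sum_l\bar\eta_l\sum_de^{-|d|}\psi_{l+d}^2 .
\]
Insert $\psi_{l+d}^2\le2\psi_l^2+2(\psi_{l+d}-\psi_l)^2$ and absorb the first term into the potential. This gives
\begin{equation}
\langle\psi,(h-z)\psi\rangle\ge[\hat h(z,0)-z-Cte^{-L}]\|\psi\|^2+Q(\psi),
\label{form}
\end{equation}
where
\begin{gather*}
Q(\psi)=\cE(\psi)-\cL(\psi)+\tfrac12\sum_l\bar\eta_l\psi_l^2,\\
\cE(\psi)=\langle\psi,[h^0(z)-\hat h(z,0)]\psi\rangle,\qquad
\cL(\psi)=C\theta^2\sum_l\bar\eta_l\sum_de^{-|d|}(\psi_{l+d}-\psi_l)^2 .
\end{gather*}
The form $\cL$ bounds the energy that could be gained through the nonmonotone dependence of the dressing on the disorder.

Let $\|\nabla\psi\|^2$ be the sum of $(\psi_i-\psi_j)^2$ over bonds. We have $\sum_l(\psi_{l+d}-\psi_l)^2\le|d|^2\|\nabla\psi\|^2$, and $\bar\eta\theta^2\le Ct\theta$. Together with (\ref{b1}), these give
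\begin{equation}
0\le\cL(\psi)\le Ct\theta\|\nabla\psi\|^2,\qquad\cE(\psi)-\cL(\psi)\ge\tfrac t2\|\nabla\psi\|^2 .
\label{coer}
\end{equation}
In particular $Q\ge0$.

If $z=E_1-E_0\le3g/2$, the left side of (\ref{form}) vanishes for a real eigenvector $\psi$. The function $z-\hat h(z,0)$ has slope close to one and vanishes at $z_c$. Hence, for every potential,
\begin{equation}
E_1-E_0\ge z_c-Cte^{-L}.
\label{edge}
\end{equation}
The bound for holes gives $E_{-1}-E_0>0$ in the same way. By Lemma~\ref{lem.conv}, $\Omega$ is then the unique ground state of $H(z)$ whenever $0\le z<E_1-E_0$.

\subsection{Regions That Are Necessary for Binding}

From here on, constants may depend on the model and on a small parameter $\alpha>0$. They never depend on $L$, $\delta$ or the realization. We assume $L\ge R^2$, so that $e^{-L}=o(\delta)$.

By slow variation we can choose $M(\delta)\to\infty$ with $M\delta\to0$ and $I(M\delta)/I(\delta)\to1$. We use the following terms.
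\begin{itemize}
\item A site is an \emph{obstacle} if $\eta_i>M\delta$.
\item A \emph{cell} is any lattice cube of side $\ell\lceil KR/\ell\rceil$, where $\ell=\lfloor R^{1/2}\rfloor$. It is tiled by \emph{blocks} of side $\ell$.
\item A block is \emph{open} if at most a fraction $\alpha$ of its sites are obstacles.
\item A cell is a \emph{droplet} if its open blocks have total volume at least $(1-D\alpha)V_DR^D$.
\end{itemize}
The combination of coarse graining with the Faber-Krahn inequality comes from the single-particle theory \cite{DV,Antal}. The additional task here is to show that $\cL$ does not alter the constant.

\begin{lemma}\label{lem.nec}
For each small $\alpha$ there is $K$ such that, for small $\delta$, every potential with $E_1-E_0\le z_c+\delta$ contains a droplet.
\end{lemma}

\pf Put $z=E_1-E_0$. By Eqs.~(\ref{symbol}), (\ref{form}) and (\ref{edge}), $z=z_c+O(\delta)$, and the eigenvector satisfies $Q(\psi)\le[1+o(1)]w\delta\|\psi\|^2$.

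\emph{Localization to a cell.} Take a smooth function $\zeta\ne0$ supported in $(0,1)^D$. Put $\zeta_j(i)=\zeta((i-j)/KR)$ and $Z=\sum_j\zeta_j(i)^2$. The off-diagonal kernel of $Q$ obeys $|Q_{ii'}|\le Cte^{-|i-i'|}$. Evaluating $Q(\zeta_j\psi)$ on $\mathbb Z^D$, we have
\[
\sum_{j\in\Lambda}Q(\zeta_j\psi)-ZQ(\psi)=-\frac12\sum_{i\in\Lambda}\sum_{i',j\in\mathbb Z^D}Q_{ii'}\psi_i\psi_{i'}[\zeta_j(i)-\zeta_j(i')]^2\le\frac{CtZ}{K^2R^2}\|\psi\|^2 .
\]
Now $\sum_j\|\zeta_j\psi\|^2=Z\|\psi\|^2$ and $t/R^2\le C\delta$. For large $K$ we thus obtain a normalized function, again called $\psi$, that is supported in one cell and satisfies
\begin{equation}
R^2Q(\psi)\le(1+\alpha)\,wa\lambda_D .
\label{low}
\end{equation}

\emph{Continuum limit.} Suppose that along a sequence $\delta\to0$ this cell is not a droplet. We may let $t$ vary in a compact set and assume that it converges. Translate the cell to the origin and put $u_\delta(x)=R^{D/2}\psi_{\lfloor Rx\rfloor}$. By (\ref{coer}) and (\ref{low}), $R^2\|\nabla\psi\|^2$ is bounded. The Rellich theorem, applied to the multilinear interpolation, gives a subsequence with $u_\delta\to u$ in $L^2$. Here $u\in H^1(\mathbb R^D)$ and $\|u\|=1$.

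Let $\chi_\delta$ be the rescaled indicator function of the obstacles. Along a further subsequence it has a weak-$*$ limit $\chi\ge0$. The potential term of $Q$ gives $\int\chi_\delta u_\delta^2\le C/M\to0$. Hence $\chi=0$ almost everywhere on $\mathcal U=\{u\ne0\}$. Since $\nabla u=0$ almost everywhere outside $\mathcal U$,
\begin{equation}
\int\chi|\nabla u|^2=0 .
\label{noloss}
\end{equation}

\emph{Removal of $\cL$.} For $f\in C_c^\infty(\mathbb R^D)$ put $f_i^R=R^{-D/2}f(i/R)$. Equation~(\ref{symbol}) gives
\[
R^2\cE(\psi,f^R)\to wa\int\nabla u\cdot\nabla f,\qquad R^2\cE(f^R)\to wa\int|\nabla f|^2,
\]
where $\cE(\cdot,\cdot)$ is the associated bilinear form. Since $\bar\eta\le M\delta$ away from obstacles,
\[
\limsup R^2\cL(f^R)\le C\int\chi|\nabla f|^2 .
\]
Also, $R^2\cL(\psi)$ is bounded. Now expand $(\cE-\cL)(\psi-f^R)\ge0$, and bound $\cL(\psi,f^R)$ by the Schwarz inequality. We find
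\[
\liminf R^2(\cE-\cL)(\psi)\ge wa\int\big(2\nabla u\cdot\nabla f-|\nabla f|^2\big)-C\Big(\int\chi|\nabla f|^2\Big)^{1/2}.
\]
Let $f\to u$ in $H^1$ and use (\ref{noloss}) and (\ref{low}). The result is $\int|\nabla u|^2\le(1+\alpha)\lambda_D$.

\emph{Volume.} The Faber-Krahn inequality \cite{PS} states that $\int|\nabla u|^2\ge\lambda_D(V_D/|\mathcal U|)^{2/D}\int u^2$. Hence $|\mathcal U|\ge(1-D\alpha/2)V_D$.

The indicator of the blocks that are not open is at most $1/\alpha$ times the block average of $\chi_\delta$. Because $\ell/R\to0$, that average also converges weakly to $\chi$, so its integral over $\mathcal U$ tends to zero. Open blocks therefore cover $\mathcal U$ up to a set of vanishing measure. The cell is then a droplet for small $\delta$, which is a contradiction. \qedd

\subsection{Regions That Are Sufficient for Binding}

Put $R_1=(1+\alpha)R$ and $r=\lceil R^{1/2}\rceil$. A \emph{well} is a Euclidean ball of radius $R_1+2r$ on which $\eta_i\le\alpha^2\delta$. We need every well to lower the energy, however many bosons the other wells take up. We achieve this with local operations whose effects add exactly.

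\begin{lemma}\label{lem.suf}
For each small $\alpha$ and all sufficiently small $\delta$, a potential with $\mathcal N$ wells at mutual distance at least three satisfies
\[
E(z_c+\delta)\le E_0-\mathcal N\,tR^{-4D-6}.
\]
\end{lemma}

\pf Put $z=z_c+\delta$, and first consider one well centered at the origin. Take a real smooth $f$ with compact support in the unit ball, $\int f^2=1$ and $\int|\nabla f|^2\le(1+\alpha)\lambda_D$. Put $\phi_i=R_1^{-D/2}f(i/R_1)$.

\emph{A local creation operator.} By Eq.~(\ref{symbol}), $\|(h^0-z)\phi\|=O(\delta)$ and
\[
\langle\phi,(h^0-z)\phi\rangle\le-\frac{\alpha}{1+\alpha}w\delta+o(\delta).
\]
In Lemma~\ref{lem.loc}, the orders $n\le r$ see only the well. The orders $n>r$ are smaller than any power of $\delta$. Thus $\|(h-h^0)\phi\|\le C\alpha^2\delta+o(\delta)$, with $C$ independent of $\alpha$. Similarly $\|\Gamma^T\phi-\Gamma_0\phi\|=o(1)$, where $\Gamma_0=\sum_i\Gamma^0_{0i}=1+O(\theta)$.

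For $v=\sum_j\phi_jv_j$ and small $\alpha$, Eq.~(\ref{fesh}) now gives
\[
\langle X[v]^\dagger[H(z)-E_0]X[v]\rangle=\langle\Gamma^T\phi,(h-z)\phi\rangle\le-\alpha\delta/2 .
\]
Let $v'$ be the part of $v$ of order at most $r$, and put $A^\dagger=X[v']$. We have $\|\cH|\sigma\rangle\|_1\le CU|\sigma|^2$. By Lemma~\ref{lem.loc}, both $\|v-v'\|_1$ and $\|\cH(v-v')\|_1$ are therefore smaller than any power of $\delta$. Hence
\begin{equation}
\langle A[H(z)-E_0]A^\dagger\rangle\le-\alpha\delta/4,\qquad\|A\|\le CR^{D/2}.
\label{gain}
\end{equation}
The operator $A^\dagger$ acts only inside the well and adds exactly one boson there.

\emph{Energy gained in one well.} Put $\tau=R^{-4D-3}$ and $Y=1-(1-\tau AA^\dagger)^{1/2}$, so that $\|Y\|\le C\tau R^D$. The Kraus operators $\sqrt\tau A^\dagger$ and $1-Y$ define a trace-preserving map. Applied to $\Omega$, it changes the energy by
\[
\tau\langle A[H(z)-E_0]A^\dagger\rangle+\langle Y[H',Y]\rangle ,
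\]
where $H'$ consists of the terms of $H(z)$ that touch the well.

Let $N'$ be the number of bosons on the well and its neighboring sites. Both $Y$ and $H'$ commute with $N'$, and $H'$ has norm at most $C(N'+R^D)^2$ on each eigenspace. Since $\Omega$ is the ground state of $H(0)$, Lemma~\ref{lem.mom} bounds the second term by $C\tau^2R^{4D}=CR^{-4D-6}$. By (\ref{gain}), the first term is at most $-R^{-4D-5}/C$. The energy therefore drops by at least $tR^{-4D-6}$ for small $\delta$.

\emph{Many wells.} Apply such a map in every well. Each term of $H(z)$ touches at most one well. In the Heisenberg picture it is left unchanged by the maps of all the others. The energy changes therefore add, and the variational principle gives the claim. \qedd

\section{Results}
\label{sec.res}

\subsection{Proof of the Theorem}

Equation~(\ref{edge}) and Lemma~\ref{lem.conv} give $P(z)=0$ for $z$ in a neighborhood of $0$ and for $0\le z\le z_c$. This proves (a).

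\emph{Upper bound.} A block is open only if some set of $\lceil(1-\alpha)\ell^D\rceil$ of its sites contains no obstacle. This has probability at most
\[
\exp\{-\ell^D[(1-\alpha)I(M\delta)-s_2(\alpha)]\},
\]
where $s_2(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. A cell contains $O(R^{D/2})$ independent blocks, so the open ones can be chosen in $e^{o(\Phi)}$ ways. Since $I$ is bounded away from zero for small $\delta$,
\begin{equation}
\Pr(\text{a given cell is a droplet})\le e^{-(1-\alpha')\Phi},
\label{pdrop}
\end{equation}
where $\alpha'\to0$ as $\alpha\to0$.

Given a realization, raise $\epsilon_i$ to $+\Delta$ on all sites of all droplets. Raising the potential cannot create a droplet, and the old droplets now have no open blocks. The new potential thus contains no droplet. By Lemmas~\ref{lem.nec} and \ref{lem.conv}, it has $E(z_c+\delta)=E(0)$.

By Lemma~\ref{lem.mom}, this modification changed each of the two energies by at most a constant times the number of modified sites. Averaging over the disorder gives
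\begin{equation}
P(z_c+\delta)\le C(KR)^De^{-(1-\alpha')\Phi}.
\label{up}
\end{equation}
This step bounds the contribution of all the added bosons at once, whatever their interactions.

\emph{Lower bound.} Place candidate balls on a grid of spacing $\lceil4R\rceil$. They are wells independently of one another. Since $I(\alpha^2\delta)\sim I(\delta)$, each is a well with probability
\begin{equation}
\exp\{-[1+o(1)](1+\alpha)^D\Phi\}.
\label{pwell}
\end{equation}
Lemma~\ref{lem.suf} shows that $P(z_c+\delta)$ is at least this probability times $R^{-5D-6}/C$.

\emph{Density.} Powers of $R$ are $e^{o(\Phi)}$, and $\alpha$ is arbitrary. The two bounds therefore give $\ln P(z_c+\delta)\sim-\Phi(\delta)$. Since $P$ is convex and $P(z_c)=0$,
\[
\frac{P(z_c+\delta)}{\delta}\le\rho-m\le\frac{P(z_c+(1+\alpha)\delta)}{\alpha\delta}.
\]
Slow variation gives $\Phi((1+\alpha)\delta)\sim(1+\alpha)^{-D/2}\Phi(\delta)$. Letting $\alpha\to0$ proves (b). All estimates were uniform on compact sets of $t$.

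\emph{Finite samples.} If $x<1/D$, Eq.~(\ref{pdrop}) and a union bound over the $L^D$ cells show that there is no droplet, with probability tending to one. The unique ground state is then $\Omega$. If $x>1/D$, Eq.~(\ref{pwell}) shows that there is a well, with probability tending to one. Then $E(z_c+\delta)<E_0$. States with $q\le0$ have energy at least $E_0$, so the ground state has $q>0$. This proves (c).

The proof at the lower edge is identical, with the sector $q=-1$ in place of $q=1$. \qedd

\subsection{Compressibility and Length Scales}

Fix $0<x<1$ and average the compressibility $\kappa=\partial\rho/\partial\mu$ over the interval from $\mu_c+x\delta$ to $\mu_c+\delta$. Since $\Phi(x\delta)\sim x^{-D/2}\Phi(\delta)$, the upper endpoint dominates, and Eq.~(\ref{main}) gives
\begin{equation}
\bar\kappa=\frac{\rho(\mu_c+\delta)-\rho(\mu_c+x\delta)}{(1-x)\delta}=e^{-[1+o(1)]\Phi(\delta)}.
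\label{kappa}
\end{equation}
A law $\kappa\propto\delta^\gamma$ is thus excluded for every finite $\gamma$.

Part (c) defines the distance between rare regions as the size $\xi$ at which a typical sample first contains an added boson. It gives
\begin{equation}
\ln\xi\sim\Phi(\delta)/D .
\label{xi}
\end{equation}
The radius $R$ of a rare region diverges only as $\delta^{-1/2}$, but $\xi$ grows faster than any power. There is then no conflict with the bound $\nu\ge2/D$ of Chayes \emph{et al.} \cite{Chayes}, which the value $\nu=1/D$ would violate.

Reference~\cite{KHP} crosses the boundary by increasing $t$ at fixed $\mu$. We have $d\mu_c/dt=-2D(m+1)[1+O(\theta)]\ne0$, and the theorem is uniform in $t$. Equations (\ref{main}), (\ref{kappa}) and (\ref{xi}) therefore hold along that path too, with $\delta\simeq|d\mu_c/dt|(t-t_c)$. In the range of the theorem, the exponents $4/D-1$ and $1/D$ do not describe the asymptotic compressibility or the distance between rare regions.

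\subsection{Discrete and Box Distributions}

The curvature $a$ belongs to the clean model and has a convergent series in $t/U$. At second order, a boson moves two steps through a virtual pair, with amplitude $-m(m+1)t^2/U$ per path. Thus
\begin{equation}
a=(m+1)t+4Dm(m+1)\frac{t^2}U+O(t^3/U^2).
\end{equation}
For holes the first term is $mt$ and the second is unchanged. The geometric factor $V_D\lambda_D^{D/2}$ equals $\pi$, about $18.17$, and $4\pi^4/3$ for $D=1,2,3$.

For the distribution of Ref.~\cite{KHP}, in which $\epsilon=\pm\Delta$ each have probability $p$, we obtain in three dimensions
\begin{equation}
\ln(\rho-m)\sim-\frac{4\pi^4}3\,|\ln p|\left(\frac a\delta\right)^{3/2}.
\end{equation}
For the box distribution, $|\ln p|$ is replaced by $\ln(2\Delta/\delta)$.

For any distribution with an atom of weight $p$ at $-\Delta$, part (c) also fixes the threshold $\mu_c(L)$ of a finite sample. In probability,
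\begin{equation}
\mu_c(L)-\mu_c\sim a\lambda_D\left(\frac{V_D|\ln p|}{D\ln L}\right)^{2/D}.
\end{equation}
A boundary measured in finite systems thus approaches the true one only logarithmically. This quantifies the observation of Ref.~\cite{Gurarie} that the transition is out of reach at ordinary system sizes.

\section{Final Remarks}
\label{sec.final}

We have proved that at strong coupling the density leaves the Mott plateau with the Lifshitz singularity (\ref{main}). The constant is that of a free particle carrying the fully dressed mass of the clean insulator. Neither the quasiparticle weight, nor the effect of disorder on the dressing, nor the interaction between added bosons enters it. This turns the droplet picture of Refs.~\cite{Fisher,WM,Weichman} into a theorem with a sharp constant, and it replaces the incommensurate power laws of Ref.~\cite{KHP}.

The result has three limits. First, the condition $t\le c(U-2\Delta)$ excludes the tip of the lobe, and we have not optimized $c$. We therefore do not settle whether the commensurate transition is distinct, as Ref.~\cite{KHP} proposes. Second, Eq.~(\ref{main}) gives the leading term of the logarithm, and Eq.~(\ref{kappa}) concerns the compressibility averaged over a window rather than at each $\mu$. Third, we follow common usage in calling the adjacent compressible phase a Bose glass. The absence of superfluidity there is neither assumed nor proved.

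The restriction on $t$ enters only through the expansion of Sec.~\ref{sec.eff} and the resulting bound (\ref{coer}). Extending the law toward the tip would require a nonperturbative substitute for these two steps.

\end{document}
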